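\documentclass{amsart}
\usepackage{mathrsfs}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cla}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{var}[thm]{Variant}
\numberwithin{equation}{section}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title{A Castelnuovo inequality for curves in polarized varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Bayer, Macr\`i and Toda predicts Castelnuovo-type bounds for the genus of curves on every polarized threefold. The conjecture is false in general, and this raises the question whether some bound of this type holds with constants independent of the ambient variety. We answer the question, in every dimension and characteristic, for globally generated polarizations: if $L$ is ample and globally generated on a smooth projective $n$-fold $X$, then every one-dimensional subscheme $C$ of degree $d$ satisfies the sharp inequality $2p_a(C)-2\leq K_X\cdot C+d(d+n-2)$.
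\end{abstract}
\maketitle

\section{introduction}
Let $X$ be a smooth projective variety of dimension $n\geq 2$ over an algebraically closed field and $L$ an ample line bundle on $X$. By a \emph{curve} in $X$ we mean any closed subscheme $C$ of dimension one, possibly reducible or non-reduced. Denote by $d=L\cdot C$ its degree and by $p_a(C)=1-\chi(\OO_C)$ its arithmetic genus. There are two classical upper bounds for $p_a(C)$. If $(X,L)=(\PP^n,\OO(1))$, then $p_a(C)\leq (d-1)(d-2)/2$ (see \cite{Har94} for non-reduced space curves). If $X$ is a surface, then adjunction and the Hodge index theorem give $2p_a(C)-2\leq K_X\cdot C+d^2$. Both are instances of the inequality
\begin{align}\label{main}
2p_a(C)-2\leq K_X\cdot C+d(d+n-2).
\end{align}
By Riemann--Roch, $2p_a(C)-2-K_X\cdot C=-2\ch_n(\OO_C)$. Thus (\ref{main}) bounds the top Chern character of $\OO_C$ from below in terms of $d$ and $n$ alone. For a smooth curve it is an upper bound for the degree of the normal bundle.

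On threefolds, lower bounds for $\ch_3(\OO_C)$ are predicted by the Bogomolov--Gieseker type conjecture of Bayer, Macr\`i and Toda \cite{BMT14}. Macr\`i and Schmidt \cite{MS20} use known cases of the conjecture to bound the genus of curves on $\PP^3$ and on certain abelian threefolds, and Liu and Ruan \cite{LR22} use a form of it to prove the Castelnuovo bound for the quintic threefold.

However, the conjecture fails in general \cite{Sch17}. Liu \cite{Liu24} obtains Castelnuovo bounds without it, but they are asymptotic and involve constants that depend on $X$. It is therefore natural to ask whether $\ch_n(\OO_C)$ has a lower bound that does not depend on $X$. If $L$ is very ample, one can view $C$ as a curve in projective space. Without very ampleness this argument is not available. Already on double covers of $\PP^n$ there are curves of degree $2$ and arbitrarily large genus, so the term $K_X\cdot C$ has to be accounted for exactly.

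In this paper we answer the question for all globally generated polarizations. Our main result is

\begin{thm}[=Theorem \ref{cast}]\label{thm1}
Let $X$ be a smooth projective variety of dimension $n\geq 2$ over an algebraically closed field and $L$ an ample and globally generated line bundle on $X$. Let $C\subset X$ be a curve of degree $d=L\cdot C$.

(1) We have
$$2p_a(C)-2\leq K_X\cdot C+d(d+n-2).$$

(2) Let $\pi:X\rightarrow \PP^n$ be a finite morphism with $\pi^*\OO(1)=L$, and let $\Gamma\subset \PP^n$ be a curve of degree $\delta$ such that $C\subset\pi^{-1}(\Gamma)$ as schemes. Then
$$2p_a(C)-2\leq K_X\cdot C+d(\delta+n-2).$$
Equality holds if $\Gamma$ is a divisor in a plane and $C=\pi^{-1}(\Gamma)$.
\end{thm}

So (1) is sharp for all $n$ and $d$, and (2) is sharp on every $X$. In terms of the ramification class $R=K_X+(n+1)L$, part (2) reads
$$2p_a(C)-2\leq d(\delta-3)+R\cdot C.$$
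It is a Riemann--Hurwitz inequality in which $C$ may be arbitrarily singular and may lie inside the ramification locus.

We do not settle the question for ample line bundles that are not globally generated. For these, on complex threefolds, we only obtain a bound in which $K_X\cdot C$ appears with coefficient $2$ (Variant \ref{ample}).

The proof goes through positive characteristic. We replace $C$ by its Frobenius thickening $C^{[q]}$, defined by the $q$-th powers of its equations. Then $\ch_n$ is multiplied by $q^n$, while every intersection number with a fixed divisor is multiplied only by $q^{n-1}$. Hence the canonical class and the sheaf $\pi_*\OO_X$, on which we have no uniform control, become error terms. What is left is the following statement about projective space.

\begin{thm}[=Theorem \ref{thick}]\label{thm2}
Let $\Gamma\subset\PP^n$, $n\geq 2$, be a curve of degree $\delta$ over an algebraically closed field of characteristic $p>0$. There is a constant $c=c(\Gamma)$ such that
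$$\chi(\OO_W)\geq -\frac{q}{2}(\delta+n-2)\deg W-cq^{n-1}$$
for every power $q$ of $p$ and every closed subscheme $W\subset \Gamma^{[q]}$.
\end{thm}

Isolating the top Chern character by iterating Frobenius is a standard device in local algebra (see \cite{Rob98}), and the multiplication maps of an abelian threefold are used in a similar way in \cite{BMS16}. The same method gives an adjunction inequality for arbitrary subcurves of complete intersections.

\begin{thm}[=Theorem \ref{ci}]\label{thm3}
Let $X$ be a smooth projective variety of dimension $n\geq 2$ over an algebraically closed field. Let $B_1,\dots,B_{n-1}$ be effective nef divisors whose scheme-theoretic intersection $Y$ has dimension one. Then every curve $C\subset Y$ satisfies
$$2p_a(C)-2\leq (K_X+B_1+\cdots+B_{n-1})\cdot C.$$
\end{thm}

For $n=2$ this is the classical fact that $C\cdot(B-C)\geq 0$ for divisors $0\leq C\leq B$ with $B$ nef (cf. \cite{Ram72}).

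Section 2 contains the Frobenius limit formula for $\ch_n$ and a filtration lemma. In Section 3 we study Frobenius thickenings of curves in projective space and prove Theorem \ref{thm2}. In Section 4 we deduce the genus bounds and give some consequences.

We use the following notation and conventions.

(1) If $\mathcal{F}$ is a coherent sheaf with projective support of dimension at most one, then $[\mathcal{F}]$ is its one-dimensional cycle. For a line bundle $B$ we write $B\cdot\mathcal{F}=c_1(B)\cdot[\mathcal{F}]$, so that $\chi(\mathcal{F}\otimes B)=\chi(\mathcal{F})+B\cdot \mathcal{F}$. For a subscheme $W$ we put $[W]=[\OO_W]$. If $W\subset\PP^n$, then $\deg W=\OO(1)\cdot W$, which is zero when $W$ is finite.

(2) If $W$ is a projective scheme of dimension at most one, then $W^{\flat}\subset W$ is the subscheme obtained by removing the isolated and embedded points. We have $[W^\flat]=[W]$ and $\chi(\OO_W)\geq\chi(\OO_{W^\flat})$. We call $W$ \emph{pure} if $W=W^\flat$. On a pure scheme, a section of a line bundle is zero as soon as it is zero in the local rings at the generic points.

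(3) Inclusions, intersections and preimages are scheme-theoretic, and $V(s)$ is the zero scheme of a section $s$.

\section{Chern character of a curve: Frobenius approach}
In this section we collect the two tools used in all the proofs. Let $X$ be a smooth projective variety of dimension $n\geq 2$ and $\mathcal{F}$ a coherent sheaf on $X$ with support of dimension at most one. Then $\ch_i(\mathcal{F})=0$ for $i<n-1$ and $\ch_{n-1}(\mathcal{F})=[\mathcal{F}]$. The Hirzebruch--Riemann--Roch theorem \cite[Corollary 15.2.1]{Ful98} gives
\begin{align}\label{rr}
\ch_n(\mathcal{F})=\chi(\mathcal{F})+\frac12 K_X\cdot\mathcal{F}.
\end{align}
In particular, for a curve $C\subset X$,
\begin{align}\label{genus}
2p_a(C)-2=K_X\cdot C-2\ch_n(\OO_C).
\end{align}

\begin{defn}
Suppose that the ground field has characteristic $p>0$, and let $q=p^e$. For a closed subscheme $Z\subset X$ with ideal $I_Z$, denote by $I_Z^{[q]}$ the ideal generated by the $q$-th powers of the local sections of $I_Z$. The subscheme $Z^{[q]}$ defined by this ideal is the \emph{Frobenius thickening} of $Z$.
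\end{defn}

\begin{lem}\label{limit}
In characteristic $p>0$, every curve $C\subset X$ satisfies
$$[C^{[q]}]=q^{n-1}[C]\quad\text{and}\quad \ch_n(\OO_C)=\lim_{q\rightarrow\infty}\frac{\chi(\OO_{C^{[q]}})}{q^n}.$$
\end{lem}
\begin{proof}
Let $F$ be the absolute Frobenius of $X$. It is flat, and $\OO_{C^{[q]}}=F^{e*}\OO_C$. Over a regular local ring of dimension $n-1$, the functor $F^{e*}$ multiplies lengths by $q^{n-1}$. This proves the first assertion.

For a line bundle $B$ we have $F^{e*}B=B^{q}$. By the splitting principle, $\ch_i(F^{e*}\mathcal{E})=q^i\ch_i(\mathcal{E})$ for every vector bundle $\mathcal{E}$. Applying this to a finite locally free resolution of $\OO_C$ and using (\ref{rr}), we obtain
$$\chi(\OO_{C^{[q]}})=q^n\ch_n(\OO_C)-\frac{q^{n-1}}{2}K_X\cdot C.$$
The second assertion follows.
\end{proof}

The next lemma is the origin of the factor $1/2$ in Theorem \ref{thm2}.

\begin{lem}\label{filt}
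Let $W$ be a projective scheme of dimension at most one and $B$ a nef line bundle on $W$. Let $s\in H^0(W,B)$ be a section with $s^a=0$ for some $a\geq 1$. Then there are closed subschemes $W_0,\dots,W_{a-1}$ of $V(s)$ such that $[W]=\sum_j[W_j]$ and
$$\chi(\OO_W)\geq \sum_{j=0}^{a-1}\chi(\OO_{W_j})-\frac{a-1}{2}\,B\cdot W.$$
\end{lem}
\begin{proof}
Let $J\subset\OO_W$ be the ideal of $V(s)$, so that $J^a=0$. Multiplication by $s$ gives surjections
$$\OO_{V(s)}=\OO_W/J\twoheadrightarrow (J/J^2)\otimes B\twoheadrightarrow (J^2/J^3)\otimes B^2\twoheadrightarrow\cdots.$$
Hence $(J^j/J^{j+1})\otimes B^j\simeq\OO_{W_j}$ for a decreasing sequence of closed subschemes $W_j\subset V(s)$. Clearly $[W]=\sum_j[W_j]$. Put $b_j=B\cdot W_j$. Then
$$\chi(\OO_W)=\sum_{j=0}^{a-1}\chi(\OO_{W_j})-\sum_{j=0}^{a-1}jb_j.$$
Since $B$ is nef, $b_0\geq b_1\geq\cdots\geq b_{a-1}$. Pairing $j$ with $a-1-j$ shows that
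$$\sum_{j=0}^{a-1}\Big(j-\frac{a-1}{2}\Big)b_j\leq 0.$$
As $\sum_j b_j=B\cdot W$, this proves the lemma.
\end{proof}

\section{Frobenius thickenings in projective space}
In this section the ground field is algebraically closed of characteristic $p>0$, and $n\geq 2$. We will apply Lemma \ref{filt} to equations of cones. The following lemma is the classical projection argument, as used by Mumford \cite{Mum70}.

\begin{lem}\label{cone}
Let $\Gamma\subset\PP^n$ be an integral curve of degree $\delta$ and $\Sigma\subset\PP^n\setminus\Gamma$ a finite set.

i) A general linear projection $\rho:\PP^n\dashrightarrow\PP^2$ is defined along $\Gamma$ and maps $\Gamma$ birationally onto a plane curve of degree $\delta$. The equation $h$ of this plane curve, viewed as a form on $\PP^n$, vanishes at no point of $\Sigma$.

ii) The forms of degree $\delta$ vanishing on $\Gamma$ generate $I_\Gamma$ at the generic point of $\Gamma$.
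\end{lem}
\begin{proof}
The case $n=2$ is trivial, so let $n\geq 3$. Fix a smooth point $y\in\Gamma$. For each $z\in\Sigma\cup\{y\}$, the cone over $\Gamma$ with vertex $z$ has dimension at most two. A general linear subspace $\Lambda$ of dimension $n-3$ misses all these cones, and in particular it misses $\Gamma$ and the tangent line $T_y\Gamma$. Let $\rho$ be the projection from $\Lambda$. Then $\rho|_\Gamma$ is finite and unramified at $y$, and $y$ is the only point of $\Gamma$ over $\rho(y)$. So $\Gamma\rightarrow\rho(\Gamma)$ is an isomorphism over a neighborhood of $\rho(y)$. Moreover $\rho(\Sigma)$ is disjoint from $\rho(\Gamma)$. This proves i).

The hypersurface $V(h)$ is smooth at $y$, with tangent hyperplane spanned by $\Lambda$ and $T_y\Gamma$. As $\Lambda$ varies, these hyperplanes are dense among the hyperplanes containing $T_y\Gamma$. Therefore the differentials of the forms $h$ span the conormal space of $\Gamma$ at $y$. By Nakayama's lemma these forms generate $I_\Gamma$ at $y$, which proves ii).
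\end{proof}

\begin{thm}[=Theorem \ref{thm2}]\label{thick}
Let $\Gamma\subset\PP^n$ be a curve of degree $\delta$. There is a constant $c=c(\Gamma)$ such that
\begin{align}\label{bound}
\chi(\OO_W)\geq -\frac{q}{2}(\delta+n-2)\deg W-cq^{n-1}
\end{align}
for every power $q$ of $p$ and every closed subscheme $W\subset \Gamma^{[q]}$.
\end{thm}
\begin{proof}
We use induction on $\delta$. If $W\subset\Gamma^{[q]}$, then $W^\flat\subset(\Gamma^\flat)^{[q]}$, because this can be checked at the generic points of $W^\flat$. So we may assume that $\Gamma$ is pure. There are three cases.

\smallskip
\emph{Case 1: $\Gamma$ is integral.} Choose coordinates such that $\rho=[x_0:x_1:x_2]$ is a projection as in Lemma \ref{cone}. Let $P=V(h)\subset\PP^2$ be the image of $\Gamma$, and let
$$S=\rho^{-1}(P)\subset\PP^n\setminus V(x_0,x_1,x_2).$$
Then $S$ is the total space of $\OO_P(1)^{\oplus(n-2)}$, with fiber coordinates $x_3,\dots,x_n$. Since $h^q$ vanishes on $W$, Lemma \ref{filt} gives subschemes $W_0,\dots,W_{q-1}$ of $S\cap\Gamma^{[q]}$ with $\sum_j\deg W_j=\deg W$ and
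\begin{align}\label{first}
\chi(\OO_W)\geq\sum_{j=0}^{q-1}\chi(\OO_{W_j})-\frac{q}{2}\,\delta\deg W.
\end{align}

\begin{cla}\label{cla}
There is a constant $c$, independent of $q$, such that every closed subscheme $Z\subset S\cap\Gamma^{[q]}$ satisfies
$$\chi(\OO_Z)\geq-\frac{q}{2}(n-2)\deg Z-cq^{n-2}.$$
\end{cla}
\begin{proof}[Proof of the claim]
We may assume that $Z$ is pure and nonempty, so its support is $\Gamma$. Let $\widetilde{\Gamma}$ be the normalization of $\Gamma$, which is also the normalization of $P$, and let $g$ be its genus. Put $\widetilde{S}=S\times_P\widetilde{\Gamma}$, with projections
$$\sigma:\widetilde{S}\rightarrow S\quad\text{and}\quad \tau:\widetilde{S}\rightarrow\widetilde{\Gamma}.$$
The morphism $\sigma$ is finite, and it is an isomorphism away from the fibers over the singular points of $P$. Hence the coherent sheaf
$$\mathcal{T}=\operatorname{coker}(\OO_S\rightarrow\sigma_*\OO_{\widetilde{S}})$$
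has support of dimension at most $n-2$, and this support meets $\Gamma$ in a finite set.

Let $\widetilde{Z}=(\sigma^{-1}Z)^\flat$. The map $\OO_Z\rightarrow\sigma_*\OO_{\widetilde{Z}}$ is an isomorphism at the generic point, so it is injective. Its cokernel is a quotient of $\mathcal{T}\otimes\OO_Z$, hence of $\mathcal{T}/I_\Gamma^{[q]}\mathcal{T}$. If $I_\Gamma$ is locally generated by $r$ elements, then $I_\Gamma^{rq}\subset I_\Gamma^{[q]}$. The Hilbert--Samuel function $m\mapsto\operatorname{length}(\mathcal{T}/I_\Gamma^m\mathcal{T})$ is $O(m^{n-2})$. Therefore
\begin{align}\label{normal}
\chi(\OO_Z)\geq\chi(\OO_{\widetilde{Z}})-c_1q^{n-2},
\end{align}
with $c_1$ independent of $q$ and $Z$.

The morphism $\widetilde{\Gamma}\rightarrow\Gamma\subset S$ defines a section of $\tau$. We have $\sigma^*\OO(1)=\tau^*\OO_{\widetilde{\Gamma}}(1)$, and the image of this section is the common zero scheme of
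$$y_i=\sigma^*x_i-\tau^*(x_i|_{\widetilde{\Gamma}})\in H^0(\widetilde{S},\sigma^*\OO(1)),\qquad i=3,\dots,n.$$
At the generic point of $\widetilde{Z}$, the morphism $\sigma$ is an isomorphism and each $y_i$ lies in $I_\Gamma$. Since $\widetilde{Z}$ is pure, it follows that $y_i^q=0$ on $\widetilde{Z}$.

Apply Lemma \ref{filt} to $\widetilde{Z}$ and $y_3$, then to each of the resulting subschemes and $y_4$, and so on, always with $a=q$. At every stage the degrees of the subschemes add up to $\deg Z$. After $n-2$ stages we have $q^{n-2}$ closed subschemes of $V(y_3,\dots,y_n)\simeq\widetilde{\Gamma}$. Each of them is finite or equal to $\widetilde{\Gamma}$, so its structure sheaf has Euler characteristic at least $-g$. Thus
$$\chi(\OO_{\widetilde{Z}})\geq -gq^{n-2}-\frac{q-1}{2}(n-2)\deg Z.$$
Together with (\ref{normal}), this proves the claim with $c=c_1+g$.
\end{proof}

Substituting Claim \ref{cla} for each of the $q$ subschemes $W_j$ in (\ref{first}) gives (\ref{bound}).

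\smallskip
\emph{Case 2: $\Gamma$ is irreducible but not reduced.} Let $\Gamma_0=\Gamma_{\mathrm{red}}$ have degree $\delta_0$, and let $A$ be the local ring of $\Gamma$ at its generic point. Then $\delta=\delta_0\cdot\operatorname{length}A$. As $\Gamma$ is pure, $A$ is not a field. By Lemma \ref{cone}(ii), some form $f$ of degree $\delta_0$ vanishes on $\Gamma_0$ and is nonzero in $A$. Let $a\geq 2$ be the least integer with $f^a=0$ in $A$. Then $f^a=0$ on $\Gamma$. The ideals $fA,f^2A,\dots,f^aA=0$ are distinct, so $fA$ has length at least $a-1$. Hence the curve $\Gamma'=\Gamma\cap V(f)$ has degree
\begin{align}\label{drop}
\delta'\leq\delta-(a-1)\delta_0.
\end{align}

We apply Lemma \ref{filt} to the section $s=f^q$ of $\OO_W(q\delta_0)$, which satisfies $s^a=0$. The resulting subschemes $W_0,\dots,W_{a-1}$ lie in $\Gamma^{[q]}\cap V(f^q)=(\Gamma')^{[q]}$. By induction,
$$\chi(\OO_W)\geq-\frac{q}{2}(\delta'+n-2)\deg W-a\,c(\Gamma')q^{n-1}-\frac{q}{2}(a-1)\delta_0\deg W.$$
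In view of (\ref{drop}), this gives (\ref{bound}) with $c=a\,c(\Gamma')$.

\smallskip
\emph{Case 3: $\Gamma$ is reducible.} By grouping primary components, write $\Gamma=\Gamma'\cup\Gamma''$, where $\Gamma'$ and $\Gamma''$ are pure curves without a common component. Their degrees satisfy $\delta'+\delta''=\delta$. Let $w'$ and $w''$ be the degrees of the parts of $[W]$ supported on $\Gamma'$ and $\Gamma''$. By symmetry we may assume that
\begin{align}\label{order}
\delta'w''\leq\delta''w'.
\end{align}

For each reduced component of $\Gamma'$, Lemma \ref{cone}(i) gives a form of the same degree that vanishes on it and on no component of $\Gamma''$. Raise each of these forms to the multiplicity of the corresponding component in $\Gamma'$, and take the product. We get a form $f$ of degree $\delta'$ that vanishes on $\Gamma'$ and is a unit at the generic points of $\Gamma''$. Consider the residual exact sequence
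$$0\rightarrow\OO_{W''}(-q\delta')\xrightarrow{\ f^q\ }\OO_W\rightarrow\OO_{W'}\rightarrow 0,$$
where $W'=W\cap V(f^q)$ and $W''\subset W$ is defined by the annihilator of $f^q$. At the generic points of $\Gamma'$ we have $W'=W$ and $W''=\emptyset$, and at the generic points of $\Gamma''$ the opposite holds. Hence $(W')^\flat\subset(\Gamma')^{[q]}$ has degree $w'$, and $(W'')^\flat\subset(\Gamma'')^{[q]}$ has degree $w''$. By induction,
$$\chi(\OO_W)\geq-\frac{q}{2}\Big((\delta'+n-2)w'+(\delta''+n-2)w''+2\delta'w''\Big)-\big(c(\Gamma')+c(\Gamma'')\big)q^{n-1}.$$
By (\ref{order}) we have $2\delta'w''\leq\delta'w''+\delta''w'$, so the expression in the large parentheses is at most $(\delta+n-2)(w'+w'')$. This gives (\ref{bound}) with $c=c(\Gamma')+c(\Gamma'')$.
\end{proof}

\section{Castelnuovo inequality for polarized varieties}
We now return to arbitrary characteristic and combine Lemma \ref{limit} with Theorem \ref{thick}.

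\begin{thm}[=Theorem \ref{thm1}]\label{cast}
Let $X$ be a smooth projective variety of dimension $n\geq 2$ over an algebraically closed field and $L$ an ample and globally generated line bundle on $X$. Let $C\subset X$ be a curve of degree $d=L\cdot C$.

(1) We have
$$2p_a(C)-2\leq K_X\cdot C+d(d+n-2).$$

(2) Let $\pi:X\rightarrow \PP^n$ be a finite morphism with $\pi^*\OO(1)=L$, and let $\Gamma\subset \PP^n$ be a curve of degree $\delta$ such that $C\subset\pi^{-1}(\Gamma)$. Then
$$2p_a(C)-2\leq K_X\cdot C+d(\delta+n-2).$$
Equality holds if $\Gamma$ is a divisor in a plane and $C=\pi^{-1}(\Gamma)$.
\end{thm}
\begin{proof}
We first prove (2) in characteristic $p>0$. Fix integers $b$ and $N$ such that $(\pi_*\OO_X)(b)$ is generated by $N$ global sections. For a power $q$ of $p$, put
$$\mathcal{Q}=(\pi_*\OO_{C^{[q]}})(b).$$
Since $\pi$ is finite, $\mathcal{Q}$ is also generated by $N$ global sections. From $I_\Gamma\OO_X\subset I_C$ we get $I_\Gamma^{[q]}\OO_X\subset I_C^{[q]}$, so $\mathcal{Q}$ is annihilated by $I_\Gamma^{[q]}$. Filter $\mathcal{Q}$ by the subsheaves generated by the first $i$ sections. The successive quotients are structure sheaves of closed subschemes $W_1,\dots,W_N$ of $\Gamma^{[q]}$. By Lemma \ref{limit} and the projection formula,
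$$\sum_i\deg W_i=q^{n-1}d\quad\text{and}\quad\sum_i\chi(\OO_{W_i})=\chi(\OO_{C^{[q]}})+bq^{n-1}d.$$
Theorem \ref{thick} now gives
$$\chi(\OO_{C^{[q]}})\geq-\frac{q^n}{2}d(\delta+n-2)-\big(Nc(\Gamma)+bd\big)q^{n-1}.$$
The numbers $N$, $b$ and $c(\Gamma)$ do not depend on $q$. Dividing by $q^n$ and using Lemma \ref{limit}, we obtain
$$2\ch_n(\OO_C)\geq-d(\delta+n-2).$$
By (\ref{genus}), this is the inequality in (2).

Suppose next that the characteristic is zero. Choose a finitely generated subring $A$ of the ground field and models $X_A$, $\pi_A$, $C_A$, $\Gamma_A$ over $A$. After enlarging $A$, we may assume that $X_A$ is smooth and projective with geometrically connected fibers, that $\pi_A$ is finite, that $C_A$ and $\Gamma_A$ are flat over $A$, and that $C_A\subset\pi_A^{-1}(\Gamma_A)$. Each of the numbers $\chi(\OO_C)$, $K_X\cdot C$, $d$ and $\delta$ is an Euler characteristic of an $A$-flat sheaf or a difference of two such. So these numbers are the same on all geometric fibers, and the inequality follows by passing to the geometric fiber over a closed point.

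If $\Gamma$ is a divisor in a plane, then $\pi^{-1}(\Gamma)$ is the complete intersection of one member of $|\delta L|$ and $n-2$ members of $|L|$. In this case equality holds by adjunction.

To prove (1), choose $n+1$ sections of $L$ without a common zero. They define a morphism $\pi:X\rightarrow\PP^n$, which is finite because $L$ is ample. Let $\Gamma$ be the scheme-theoretic image of $C$. Then $\OO_\Gamma\subset\pi_*\OO_C$, so $\deg\Gamma\leq d$, and (1) follows from (2).
\end{proof}

\begin{thm}[=Theorem \ref{thm3}]\label{ci}
Let $X$ be a smooth projective variety of dimension $n\geq 2$ over an algebraically closed field. Let $B_1,\dots,B_{n-1}$ be effective nef divisors whose intersection $Y$ has dimension one. Then every curve $C\subset Y$ satisfies
$$2p_a(C)-2\leq (K_X+B_1+\cdots+B_{n-1})\cdot C.$$
\end{thm}
\begin{proof}
We will only use that each $B_i$ has nonnegative degree on every irreducible component of $C$. If we choose a model over which these components have geometrically integral fibers, this condition is preserved by reduction modulo $p$. As in the previous proof, we may therefore assume that the characteristic is $p>0$.

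Let $s_i$ be the section defining $B_i$. Then $s_i^q$ vanishes on $C^{[q]}$. Apply Lemma \ref{filt} successively with $s_1,\dots,s_{n-1}$ and $a=q$. We end with $q^{n-1}$ closed subschemes $Z\subset Y$, and each satisfies $\chi(\OO_Z)\geq-h^1(\OO_Z)\geq-h^1(\OO_Y)$. Hence
$$\chi(\OO_{C^{[q]}})\geq-q^{n-1}h^1(\OO_Y)-\frac{q-1}{2}\,q^{n-1}\sum_iB_i\cdot C.$$
The assertion follows from Lemma \ref{limit} and (\ref{genus}).
\end{proof}

Theorem \ref{cast} implies a vanishing theorem for one-dimensional sheaves, again with a bound independent of $X$. For a pure one-dimensional sheaf $\mathcal{F}$, put $\mu(\mathcal{F})=\ch_n(\mathcal{F})/(L\cdot\mathcal{F})$. We call $\mathcal{F}$ \emph{semistable} if $\mu(\mathcal{F}')\leq\mu(\mathcal{F})$ for all nonzero subsheaves $\mathcal{F}'\subset\mathcal{F}$.

\begin{cor}\label{van}
Let $X$ and $L$ be as in Theorem \ref{cast}, and let $\mathcal{F}$ be a semistable pure one-dimensional sheaf with $L\cdot\mathcal{F}=d$.

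i) If $\mu(\mathcal{F})<-(d+n-2)/2$, then $H^0(X,\mathcal{F})=0$.

ii) If $\mu(\mathcal{F})>(d+n-2)/2$, then $H^1(X,\omega_X\otimes\mathcal{F})=0$.
\end{cor}
\begin{proof}
A nonzero section of $\mathcal{F}$ generates a subsheaf $\OO_C$, where $C$ is a curve of degree at most $d$. By Theorem \ref{cast} and (\ref{genus}),
$$\mu(\mathcal{F})\geq\mu(\OO_C)\geq-(d+n-2)/2.$$
This proves i). The dual sheaf $\mathcal{F}^D=\mathcal{E}xt^{n-1}(\mathcal{F},\OO_X)$ is pure and semistable, of degree $d$ and slope $-\mu(\mathcal{F})$. By Serre duality, $H^1(X,\omega_X\otimes\mathcal{F})$ is dual to $H^0(X,\mathcal{F}^D)$. So ii) follows from i).
\end{proof}

\begin{rem}[\textbf{Stable pairs}]
Let $X$ be a complex threefold as in Theorem \ref{cast}. A stable pair $\OO_X\rightarrow\mathcal{F}$ in the sense of \cite{PT09} has image $\OO_C$ and cokernel of finite length, so $\chi(\mathcal{F})\geq\chi(\OO_C)$. Hence, for a curve class $\beta$ of degree $d>0$, the moduli space $P_m(X,\beta)$ of stable pairs with $\chi(\mathcal{F})=m$ is empty whenever $2m<-K_X\cdot\beta-d(d+1)$.
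\end{rem}

For subvarieties of higher dimension we have

\begin{var}
Let $X$ and $L$ be as in Theorem \ref{cast}, in characteristic zero. Let $Y\subset X$ be a smooth subvariety of dimension $k\geq 1$, codimension $c\geq 1$ and degree $d=L^k\cdot Y$. Then
$$c_1(N_{Y/X})\cdot L^{k-1}\leq d(d+c-1).$$
\end{var}
\begin{proof}
By Bertini's theorem, $k-1$ general members of $|L|$ cut out a smooth variety $X'$ of dimension $c+1$ and a smooth curve $C=X'\cap Y$ of degree $d$. The left-hand side equals $\deg N_{C/X'}=2p_a(C)-2-K_{X'}\cdot C$. Now apply Theorem \ref{cast} to $C\subset X'$.
\end{proof}

Finally, we record what we can prove without global generation. The argument is the standard one of Reider \cite{Rei88}, applied to the Serre construction for a curve. It is a form of the speciality theorem of Gruson and Peskine \cite{GP78}, and we claim no novelty for it.

\begin{var}\label{ample}
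Let $X$ be a smooth complex projective threefold and $L$ an ample line bundle. Every curve $C\subset X$ of degree $d$ satisfies
$$2p_a(C)-2\leq 2K_X\cdot C+2d(d+2).$$
\end{var}
\begin{proof}
Put $m=d+2$. By Riemann--Roch on $C$, it suffices to show that $H^1(C,(\omega_X\otimes L^m)|_C)=0$. By Kodaira vanishing and Serre duality, this group is dual to $\operatorname{Ext}^1(I_C\otimes L^m,\OO_X)$. Suppose that there is a nonsplit extension
$$0\rightarrow\OO_X\rightarrow\mathcal{E}\rightarrow I_C\otimes L^m\rightarrow 0.$$
We have $(c_1(\mathcal{E})^2-4c_2(\mathcal{E}))\cdot L=m^2L^3-4d>0$. By Bogomolov's inequality \cite[Theorem 7.3.1]{HL10}, $\mathcal{E}$ has a saturated subsheaf $\mathcal{A}$ of rank one with $c_1(\mathcal{A})\cdot L^2>mL^3/2$. This subsheaf injects into $I_C\otimes L^m$, so $c_1(\mathcal{A})=mL-G$ for an effective divisor $G$.

If $G=0$, then $(I_C\otimes L^m)/\mathcal{A}$ is supported in codimension at least two, so the map $\operatorname{Ext}^1(I_C\otimes L^m,\OO_X)\rightarrow\operatorname{Ext}^1(\mathcal{A},\OO_X)$ is injective. This is impossible, because the extension splits over $\mathcal{A}$. Hence $\lambda=G\cdot L^2$ satisfies $1\leq\lambda<mL^3/2$. By the Hodge index theorem,
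$$d=c_2(\mathcal{E})\cdot L\geq(mL-G)\cdot G\cdot L\geq m\lambda-\frac{\lambda^2}{L^3}\geq m-\frac{1}{L^3}\geq d+1,$$
a contradiction.
\end{proof}

We do not know whether (\ref{main}) holds for every ample line bundle when $n\geq 3$.

\end{document}
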